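\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\rest}{{\restriction}}
\newcommand{\ind}{\mathrel{\downarrow}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\acl}{\operatorname{acl}^{\rm eq}}
\newcommand{\chr}{\operatorname{chr}}
\newcommand{\PC}{\operatorname{PC}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\conc}{{}^\frown}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}:\ }

\begin{document}

\title[EF-equivalent models in pseudo-elementary classes]
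{A Dividing Line for EF-Equivalent Non-Isomorphic Models in Pseudo-Elementary Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah asked which theories $T$ have, in every pseudo-elementary class,
non-isomorphic models that long Ehrenfeucht--Fra\"iss\'e games cannot tell
apart. He obtained such models by forcing when $T$ is not strongly stable.
Call a stable $T$ \emph{tree representable} if its models embed in independent
systems of small models indexed by finite unions of branches of a tree. We prove
in ZFC that if this fails, then every $\PC(T_1,T)$ contains a universal model
and a non-universal one which are EF$^+$-equivalent. The condition is exact for
a class of infinitary sentences which includes all first order theories, the
game being played on the expansions. It fails for every theory that is not flat.
It also fails for some flat theories: in a family of countable flat theories
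built from finite graphs, Shelah's question has a positive answer exactly when
the chromatic numbers are unbounded.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent\S0\quad Introduction
\smallskip

\noindent\S1\quad Games, candidates and the dichotomy
\begin{quote}
[The game and the admissible sentences are defined, and the main theorem is stated.]
\end{quote}

\noindent\S2\quad Independent Ehrenfeucht--Mostowski models
\begin{quote}
[Iterated ultrapowers show that every first order expansion is admissible.]
\end{quote}

\noindent\S3\quad Building EF$^+$-equivalent models
\begin{quote}
[Some universal model is equivalent to the union of a tree system.]
\end{quote}

\noindent\S4\quad The structure side
\begin{quote}
[Free tree systems are determined by their trees. This completes the dichotomy.]
\end{quote}

\noindent\S5\quad Theories which are not flat
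\begin{quote}
[They all lie on the non-structure side.]
\end{quote}

\noindent\S6\quad Theories built from graphs
\begin{quote}
[Among flat theories the answer can depend on chromatic numbers.]
\end{quote}

\section{Introduction}

\subsection{Motivation}

Two structures are alike to the extent that one player can keep building an
isomorphism between them while an opponent chooses the elements to be dealt
with. Suppose that, for any prescribed transfinite number of rounds, a class has
non-isomorphic members for which this can be done. Then no invariants visible to
such games classify it. In \cite[Question 1.2]{Sh897} Shelah asks for which
first order theories $T$ this happens. He uses a game EF$^+$ in which the
opponent can also compare dimensions.

Version (A) of the question concerns the class of all models of $T$. Versions
(B) and (C) ask whether the phenomenon persists in every sufficiently rich class
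of reducts, such as $\PC(T_1,T)$, the class of reducts of models of
$T_1\supseteq T$. The main result of \cite{Sh897} is of the second kind: for
stable $T$ which is not strongly stable, examples can be forced. Whether ZFC
suffices is asked in \cite[3.3]{Sh897}, and the dividing line is left open.

This paper is about versions (B) and (C). Unstable theories are handled in
\cite[4.2]{Sh897}, so $T$ will be stable, of arbitrary cardinality. Tree
representability is defined in \ref{def:system}. All the results are in ZFC.

\begin{enumerate}
\item[$\boxtimes_1$] If $T$ is not tree representable, then for every first
order $T_1\supseteq T$ and every length of the game, $T_1$ has
EF$^+$-equivalent models of arbitrarily large cardinality, one with a universal
reduct and one without (\ref{main}, \ref{firstorder}).

\item[$\boxtimes_2$] This is the dividing line. The conclusion of $\boxtimes_1$
extends to a class of infinitary sentences, the \emph{candidates}. If $T$ is
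tree representable, there is a candidate whose equivalent models have isomorphic
reducts. There is another, admitting arbitrarily large saturated reducts, whose
equivalent models have bi-embeddable reducts (\ref{main}).

\item[$\boxtimes_3$] Superstable theories are tree representable, and tree
representable theories are flat, hence strongly stable (\ref{superstable},
\ref{flat}). The forcing can be removed from the main theorem of \cite{Sh897},
and its hypothesis can be weakened to ``not flat'' (\ref{zfc}).

\item[$\boxtimes_4$] To each sequence $\bar G$ of finite graphs we attach a
countable flat theory $T_{\bar G}$. It satisfies version (C) if and only if the
chromatic numbers of the graphs are unbounded (\ref{graphs}).
\end{enumerate}

The line expected in \cite[\S2]{Sh897} is a strengthening of strong stability,
stated in terms of indiscernibles. In every $T_{\bar G}$ an element disturbs at
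most two members of any indiscernible sequence. So no bound of this sort on
indiscernible sequences can be the answer.

The converse in $\boxtimes_2$ does not settle every reading of the question. It
assumes that the \emph{expansions} are equivalent, and with saturated reducts it
gives only bi-embeddability; see \ref{open}. These reservations do not affect
$\boxtimes_1$, $\boxtimes_3$ or $\boxtimes_4$.

\subsection{Related works}

Strongly equivalent non-isomorphic models of a given theory were first studied
by Hyttinen and Tuuri \cite{HyTu} and by Hyttinen and Shelah \cite{HySh}. The
game EF$^+$ and the idea of \ref{trees} come from \cite{Sh897}. Our construction
in \S3 compares an abelian group with one of its cosets, an idea of Shelah
\cite{Sh836,Sh907}. Here it is applied to an index set, with a tree of positions
as generators. Infinitary Ehrenfeucht--Mostowski models with saturated reducts,
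like those of \S2, are due to Halevi, Kaplan and Shelah \cite{HKS}. We need in
addition that they form an independent system.

Cohen and Shelah \cite{CoSh} characterize stability by representability over
sets, and \cite{Sh1043} treats superstability. Tree representability is a
condition in the same spirit which lies between the two. Flat theories were
introduced by Palac\'in and Shelah \cite{PaSh}.

\subsection{Notation and basic definitions}

\begin{notation}
$T$ is a complete stable theory with infinite models, $\tau$ is its vocabulary
and $\kappa=|T|$. Embeddings between models of $T$ are elementary. A model is
\emph{universal} if it embeds every model of $T$ of at most its cardinality. We
write $A\ind_C B$ for non-forking independence in $T$. A model $N$ is
\emph{$\nu$-saturated over} $A\subseteq N$ if it realizes every $1$-type over
$\acl(A\cup C)$ whenever $C\subseteq N$ and $|C|<\nu$.

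We use the forking calculus of \cite[Ch.~III]{Shc} freely. In particular,
independence passes to directed unions. Also, all but at most $|C|+\kappa$
members of an infinite indiscernible set of finite tuples realize its average
type over $C$.
\end{notation}

\begin{definition}
A \emph{tree} is a non-empty set of sequences closed under initial segments. A
\emph{bouquet} in a tree is the set of all initial segments of finitely many
nodes (at least one).
\end{definition}

Bouquets are closed under finite unions and intersections, and inclusion between
them is well founded. A bouquet generated by $m$ nodes has no antichain of size
$m+1$. A bouquet $S$ has at most $|S|+\aleph_0$ sub-bouquets.

\begin{definition}\label{def:system}
1) Let $\mathcal L$ be a family of sets closed under binary unions and
intersections. A $\prec$-monotone family $\langle N_A:A\in\mathcal L\rangle$ of
models of $T$ is an \emph{independent system} if for all
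$A,B_1,\dots,B_n\in\mathcal L$,
\[
N_A\ind_{\bigcup_i N_{A\cap B_i}}\ \bigcup_i N_{B_i}.
\]

\noindent 2) A \emph{tree system} is an independent system indexed by the
bouquets of a tree. It is \emph{$\mu$-bounded} if every chain in the tree and
every model $N_S$ has cardinality $<\mu$.

\noindent 3) $T$ is \emph{tree representable} if, for some $\mu$, every model of
$T$ embeds in the union of a $\mu$-bounded tree system.

\noindent 4) $T$ is \emph{strongly non-representable} if, for every regular
$\lambda>\kappa$, no $\lambda$-saturated model of $T$ embeds in the union of a
$\lambda$-bounded tree system.
\end{definition}

Clearly (4) implies the failure of (3). In an independent system,
$N_A^{\rm eq}\cap N_B^{\rm eq}=N_{A\cap B}^{\rm eq}$. For a tree system and any
subtree $Z$ we put $N_Z=\bigcup\{N_S:S\subseteq Z\}$. The independence condition
then holds for subtrees too.

\begin{fact}\label{tv}
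In an independent system $\langle N_A:A\subseteq I\rangle$, the type of
$E=\bigcup_{i\le n}N_{B_i}$ over $N_A$ is finitely satisfiable in
$F=\bigcup_{i\le n}N_{A\cap B_i}$.
\end{fact}

\begin{proof}
Only the finite Boolean algebra generated by $A$ and the $B_i$ matters, so we
have a stable system in the sense of \cite[Ch.~XII]{Shc}. The Tarski--Vaught
lemma for such systems (\cite[XII.2.3(2)]{Shc}, also \cite[Fact 3.20]{BHP}) says
that $\tp(E/F)$ is finitely satisfiable in $F$. Take a global extension which is
finitely satisfiable in $F$. It is $F$-invariant, so it is the only non-forking
extension. Since $E\ind_F N_A$, it contains $\tp(E/N_A)$.
\end{proof}

\section{Games, candidates and the dichotomy}

\begin{definition}\label{game}
Let $M_0,M_1$ be structures in one vocabulary, $\gamma$ an ordinal and
$\theta\le\mu$ infinite cardinals. For $\gamma$ rounds, two players ISO and AIS
add pairs to a set $f\subseteq M_0\times M_1$, which starts empty. In each round
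AIS chooses one of the following cases.

\step{Case 1} AIS names fewer than $\mu$ elements of the two models. ISO adds
fewer than $\mu$ pairs so as to cover them.

\step{Case 2} AIS names $\varepsilon<\theta$ and finitary pregeometries on
${}^\varepsilon M_0$ and ${}^\varepsilon M_1$. They must correspond: every
elementary partial map extending $f$ preserves dependence and independence of
finite sets of tuples. ISO gives a basis of each pregeometry and a bijection
between the two bases. If they are non-empty, AIS picks a matched pair of
tuples, and it is added to $f$.

\medskip
ISO wins if he can always move and $f$ remains a partial isomorphism. We write
$M_0\equiv_{\theta,\mu}M_1$ if ISO has a winning strategy for every
$\gamma<\theta$. We abbreviate $\equiv_{\theta,\theta}$ to $\equiv_\theta$.
\end{definition}

\begin{discussion}
This is the game EF$^{+,2}$ of \cite[1.7]{Sh897}. There ISO may answer
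non-corresponding pregeometries by exhibiting the discrepancy, whereas we forbid
AIS to name them. The relation $\equiv_\theta$ keeps all parameters small
compared with the models, as proposed in \cite[1.6(3)]{Sh897}. Equivalent
structures have the same cardinality and equivalent reducts.
\end{discussion}

Version (B) allows classes defined by infinitary sentences. For these even the
existence of indiscernibles indexed by trees is delicate; \cite{GrSh} uses a
large cardinal to obtain them. Like \cite[0.8]{Sh897}, we therefore build the
existence of suitable Ehrenfeucht--Mostowski models into the definition.

\begin{definition}\label{candidate}
Let $\tau_1\supseteq\tau$, let $\psi\in\mathbb L_{\infty,\omega}(\tau_1)$ imply
$T$, and let $\chi\ge\kappa$. We call $\psi$ a \emph{$\chi$-candidate} if there
is a functor $\Phi$ from linear orders to $\tau_1$-structures, with embeddings
as morphisms, which has the following properties. For $A\subseteq I$ we regard
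$\Phi(A)$ as a substructure of $\Phi(I)$.
\begin{enumerate}
\item[(a)] Every element of $\Phi(I)$ lies in some $\Phi(A)$ with $|A|\le\chi$,
and $|\Phi(I)|\le(|I|+2)^\chi$.
\item[(b)] $\bigcup_{A\in\mathcal I}\Phi(A)\models\psi$ for every non-empty
directed family $\mathcal I$ of subsets of $I$.
\item[(c)] $\langle\Phi(A)\rest\tau:A\subseteq I\rangle$ is an independent
system.
\item[(d)] If $\lambda\ge2^\chi$, every model of $T$ of cardinality $\le\lambda$
embeds in $\Phi(\lambda)\rest\tau$.
\end{enumerate}
A \emph{candidate} is a $\chi$-candidate for some $\chi$.
\end{definition}

Every consistent first order $T_1\supseteq T$ is a candidate, by
\ref{firstorder}.

\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}
\item[(a)] $T$ is not tree representable.
\item[(b)] If $\psi$ is a $\chi$-candidate and $\theta>\chi$ is regular, then
for every large enough $\lambda=\lambda^{<\theta}$ there are models
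$M_0\equiv_\theta M_1$ of $\psi$ of cardinality $\lambda$ such that
$M_0\rest\tau$ is universal and $M_1\rest\tau$ is not.
\item[(c)] For every $\theta$, every candidate has models
$M_0\equiv_\theta M_1$ whose $\tau$-reducts are not isomorphic.
\item[(d)] For every $\theta$, every candidate which has models with arbitrarily
saturated $\tau$-reducts has models $M_0\equiv_\theta M_1$ such that
$M_0\rest\tau$ does not embed in $M_1\rest\tau$.
\end{enumerate}
\end{theorem}

The proof is completed in \S4. The structure side uses the game only through the
next claim, which adapts \cite[1.9]{Sh897}.

\begin{claim}\label{trees}
Suppose that $M_0$ and $M_1$ carry partial equivalence relations $E_\alpha$ for
$\alpha<\delta$, defined in both by the same sets of quantifier-free formulas,
such that:
\begin{enumerate}
\item[(a)] $E_0$ has one class, and $E_\beta\subseteq E_\alpha$ for
$\alpha<\beta$;
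\item[(b)] for limit $\beta$, elements of the domain of $E_\beta$ which are
$E_\alpha$-equivalent for all $\alpha<\beta$ are $E_\beta$-equivalent.
\end{enumerate}
If ISO wins the game of length $\delta$, then the two trees of classes, with the
$E_\alpha$-classes forming level $\alpha$, are isomorphic.
\end{claim}

\begin{proof}
Fix a winning strategy. By induction on $\alpha$ we define a bijection $F$
between the $E_\alpha$-classes. For each class $C$ we also choose a play of
$\alpha+1$ rounds, following the strategy, which pairs an element of $C$ with an
element of $F(C)$. These plays will increase along branches. For $\alpha=0$ use
Case 1.

Given $C$ at level $\alpha$, continue its play by Case 2. Let the independent
sets be the sets of pairwise $E_{\alpha+1}$-inequivalent elements of
$C\cap\operatorname{dom}E_{\alpha+1}$, and likewise for $F(C)$. The bases are
transversals, so ISO's answer matches the successors of $C$ with those of
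$F(C)$. For each successor, let AIS pick the corresponding pair.

At a limit $\beta$, consider a branch $\langle C_\alpha:\alpha<\beta\rangle$ and
the union of its plays. If the branch has a limit class, let AIS name one of its
elements. The answer lies in a limit class of
$\langle F(C_\alpha):\alpha<\beta\rangle$. The same holds with the models
exchanged, and limit classes are unique by (b).
\end{proof}

\section{Independent Ehrenfeucht--Mostowski models}

Fix a regular ultrafilter $U$ on $\kappa$, and write $Y^*$ for the ultrapower
$Y^\kappa/U$.

\begin{claim}\label{onestep}
Let $\langle N_B:B\subseteq I\rangle$ be an independent system and $x\in I$.
Inside $N_I^*$ put $N'_B=N_B^*$ if $x\in B$, and $N'_B=N_B$ otherwise. Then
$\langle N'_B:B\subseteq I\rangle$ is an independent system.
\end{claim}

\begin{proof}
For $Y\subseteq N_I$, the type of $Y^*$ over $N_I$ is finitely satisfiable in
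$Y$. Hence
\begin{equation}\label{coheir}
Y^*\ind_Y N_I.
\end{equation}
Fix $A,B_1,\dots,B_n$. Let $E_1$ be the union of the $N_{B_i}$ with $x\in B_i$,
and $E_0$ the union of the others. Let $F_1,F_0$ be the corresponding unions of
the $N_{A\cap B_i}$. We are given $N_A\ind_{F_0F_1}E_0E_1$.

Suppose $x\notin A$. By \eqref{coheir} we have $N_A\ind_{E_0E_1}E_1^*$.
Transitivity gives $N_A\ind_{F_0F_1}E_0E_1^*$, as required.

Suppose $x\in A$. By \ref{tv}, $\tp(E_1/N_A)$ is finitely satisfiable in $F_1$.
This is a first order property of $(N_I,N_A,E_1,F_1)$, so it passes to the
ultrapower. Thus $N_A^*\ind_{F_1^*}E_1^*$, and so
$N_A^*\ind_{F_0F_1^*}E_1^*$. Next put $Y=N_A\cup E_1$. We have
$E_0\ind_{F_0E_1}Y$ by hypothesis and $E_0\ind_Y Y^*$ by \eqref{coheir}. So
$E_0\ind_{F_0E_1}Y^*$, whence $N_A^*\ind_{F_0E_1^*}E_0$. Transitivity now gives
$N_A^*\ind_{F_0F_1^*}E_0E_1^*$.
\end{proof}

\begin{claim}\label{firstorder}
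1) Every consistent first order $T_1\supseteq T$ is a $|T_1|$-candidate.

\noindent 2) For $T_1=T$ the functor has the following further property. If
$\nu>2^\kappa$ is regular, $A\subseteq B$ and $|B|=|B\setminus A|=\nu$, then
$\Phi(B)$ is $\nu$-saturated over $\Phi(A)$.
\end{claim}

\begin{proof}
For a structure $N$ and a linear order $I$, let $N^{(I)}$ be the iterated
ultrapower of $N$ along $I$ with finite supports. For
$w=\{x_1<\dots<x_n\}$, the structure $N^{(w)}$ results from taking the
ultrapower $n$ times, for $x_1$ first. Its elements are represented by functions
${}^w\kappa\to N$. Adding dummy variables gives elementary embeddings, and
$N^{(I)}$ is the direct limit over all finite $w\subseteq I$. This construction
is functorial in $N$ and in $I$.

Let $\Phi_0(I)$ be a fixed model of $T_1$ of cardinality $|T_1|$. Put
$\Phi_{i+1}(I)=\Phi_i(I)^{(I)}$, take unions at limits, and let
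$\Phi=\Phi_{\kappa^+}$. We check the clauses of \ref{candidate}.

By induction on $i$, each element of $\Phi_i(I)$ lies in some $\Phi_i(u)$ with
$|u|\le\kappa$, and $|\Phi_i(I)|\le(|I|+2)^{|T_1|}$. This gives (a). All the
embeddings are elementary, which gives (b).

For (c), use induction on $i$. If $\langle\Phi_i(B):B\subseteq I\rangle$ is
independent and $w$ is finite, then $|w|$ applications of \ref{onestep} show
that $\langle\Phi_i(B)^{(B\cap w)}:B\subseteq I\rangle$ is independent. Now take
directed unions.

For (d), let $p$ be a $1$-type over $\Phi(I)\rest\tau$. It does not fork over
some model $K$ of cardinality $\le\kappa$. We have $K\subseteq\Phi_i(u)$ for
some $i<\kappa^+$ and some $u$ with $|u|\le\kappa$. Since $U$ is regular,
$p\rest K$ is realized in $K^*$. For $x\in I$, let
$a_x\in\Phi_{i+1}(u\cup\{x\})$ be the copy of this realization in $K^{(\{x\})}$.
The type of $a_x$ over $K\cup\{a_y:y<x\}$ is finitely satisfiable in $K$. So
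$\langle a_x:x\in I\rangle$ is a Morley sequence, and for infinite $I$ its
average is $p$. Hence $\Phi(\lambda)\rest\tau$ is $\lambda$-saturated for
$\lambda>\kappa$, and (d) follows.

For (2), let $C\subseteq\Phi(B)$ with $|C|<\nu$. Let $p$ be a $1$-type over
$\Phi(B)$, and take $K,u,a_x$ as above. Choose $v\supseteq A\cup u$ with
$C\subseteq\Phi(v)$ and $|B\setminus v|=\nu$. As $|\Phi(u)|\le2^\kappa$, there
is $x\in B\setminus v$ such that $a_x$ realizes $p\rest\Phi(u)$. By (c),
$a_x\ind_{\Phi(u)}\Phi(v)$. So $a_x$ realizes $p\rest\Phi(v)$.
\end{proof}

\section{Building EF$^+$-equivalent models}

The next theorem assumes nothing about $T$ beyond stability.

\begin{theorem}\label{pair}
Assume that $\psi$ is a $\chi$-candidate, that $\theta$ is regular, and that
$\chi<\theta\le\lambda=\lambda^{<\theta}$. Let $\mu\in\{\theta,\lambda\}$ be
regular. Then $\psi$ has models $M_0,M_1$ of cardinality $\lambda$ such that:
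\begin{enumerate}
\item[(a)] $M_0\equiv_{\theta,\mu}M_1$;
\item[(b)] $M_0\rest\tau$ is universal;
\item[(c)] $M_1\rest\tau$ is the union of a tree system in which every chain has
cardinality $<\theta$, and every $N_S$ has cardinality $\le\rho^\chi$ for some
$\rho<\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Phi$ witness that $\psi$ is a $\chi$-candidate.

\step{Step A} The tree. Let $\cD$ be $[\lambda]^{<\theta}$ if $\mu=\theta$, and
the set of ordinals $<\lambda$ otherwise. In both cases $|\cD|=\lambda$, and
every subset of $\lambda$ of size $<\mu$ is contained in a member of $\cD$. Let
$\cR$ consist of the empty sequence and all sequences
\[
t=\langle\beta\rangle\conc\langle D_i:i<j\rangle,
\qquad j\le\beta<\theta,\quad D_i\in\cD .
\]
Then $|\cR|=\lambda$. Because the bound $\beta$ is declared at the start, every
chain in $\cR$ has cardinality $<\theta$. Put $D_t=\bigcup_{i<j}D_i$, so that
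$|D_t|<\mu$, and put $D_{\langle\rangle}=\emptyset$. For $x\in D_t$, let $t[x]$
be the shortest initial segment $s$ of $t$ with $x\in D_s$.

\step{Step B} The models. Let $G$ be the free abelian group with basis $\cR$,
with a translation invariant linear order. For $g\in G$, let $\sigma(g)$ be the
sum of its coefficients. Order $\lambda\times G$ lexicographically. For
$\ell\in\{0,1\}$ and a bouquet $S$ of $\cR$, let $J^\ell_S$ be the set of all
$(x,g)\in\lambda\times G$ such that
\[
\sigma(g)=\ell,\quad\text{and every node $s$ occurring in $g$ satisfies $s\in S$
and $x\in D_s$.}
\]
Inside $\Phi(\lambda\times G)$ define
\[
M_\ell=\bigcup_S\Phi(J^\ell_S).
\]
These are models of $\psi$ of cardinality at most $\lambda^\chi=\lambda$.

Every $J^0_S$ contains $\lambda\times\{0\}$. So $M_0$ contains a copy of
$\Phi(\lambda)$. This proves (b) and shows that $|M_0|=\lambda$.

On the other hand, if $(x,g)\in J^1_S$ then $g\ne0$, so $x\in D_s$ for some
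$s\in S$. Hence $|J^1_S|<\mu$. Also $J^1_{S\cap S'}=J^1_S\cap J^1_{S'}$. By
\ref{candidate}(a),(c), the models $N_S=\Phi(J^1_S)\rest\tau$ witness (c). It
remains to prove (a), which also gives $|M_1|=\lambda$.

\step{Step C} Partial isomorphisms. For $D\subseteq\lambda$ let
\[
M_\ell[D]=\bigcup_S\Phi\bigl(J^\ell_S\cap(D\times G)\bigr).
\]
By \ref{candidate}(a), any set of fewer than $\mu$ elements of $M_\ell$ lies in
$M_\ell[D]$ for some $D\in\cD$.

For $t\in\cR$, the map $(x,g)\mapsto(x,g+t[x])$ is an order automorphism of
$D_t\times G$. If $t\in S$ and $D\subseteq D_t$, it carries
$J^0_S\cap(D\times G)$ onto $J^1_S\cap(D\times G)$. Applying $\Phi$, we obtain
an isomorphism $f_t:M_0[D_t]\to M_1[D_t]$ with these properties:
\begin{enumerate}
\item[$(*)_1$] $f_t$ maps $M_0[D]$ onto $M_1[D]$ for every $D\subseteq D_t$;
\item[$(*)_2$] $f_s\subseteq f_t$ whenever $s$ is an initial segment of $t$.
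\end{enumerate}

Fix $\gamma<\theta$. Call a node \emph{good} if it has the form
$\langle\gamma+\omega\rangle\conc\langle D_i:i<j\rangle$ with $j<\gamma+\omega$.
A good node can be extended by any member of $\cD$, and the result is good. So
the $f_t$ with $t$ good form a back-and-forth system. In particular they are
elementary partial maps from $M_0$ to $M_1$.

\step{Step D} The strategy. Before round $j<\gamma$, ISO holds a good node
$t=\langle\gamma+\omega\rangle\conc\langle D_i:i<j\rangle$ such that the current
position is contained in $f_t$. At limits he takes unions. In Case 1 he appends
to $t$ a set $D_j$ such that the named elements lie in $M_0[D_j]$ and
$M_1[D_j]$, and he answers by the new map.

In Case 2, list $\cD$ as $\langle D^\xi:\xi<\lambda\rangle$. Put
$Y^\xi_\ell={}^\varepsilon(M_\ell[D^\xi])$, so that
${}^\varepsilon M_\ell=\bigcup_\xi Y^\xi_\ell$. Choose a basis $B^\xi$ of
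$Y^\xi_0$ over $\bigcup_{\zeta<\xi}Y^\zeta_0$, and let
$h_\xi=f_{t\conc\langle D^\xi\rangle}$. Then:
\begin{enumerate}
\item[$(*)_3$] $h_\xi(B^\xi)$ is a basis of $Y^\xi_1$ over
$\bigcup_{\zeta<\xi}Y^\zeta_1$.
\end{enumerate}
Indeed, an instance of dependence, on either side, involves only finitely many
$\zeta<\xi$. Choose $D\in\cD$ containing the corresponding sets $D^\zeta$. The
map $f_{t\conc\langle D^\xi,D\rangle}$ is elementary and extends both $h_\xi$
and the current position. It sends $Y_0^\zeta$ onto $Y_1^\zeta$ for these
$\zeta$ and for $\zeta=\xi$. So it transports that instance to the other side.
This proves both the independence and the spanning asserted in $(*)_3$.

ISO offers the bases $\bigcup_\xi B^\xi$ and $\bigcup_\xi h_\xi(B^\xi)$, matched
by the maps $h_\xi$. If AIS picks a pair coming from $B^\xi$, then ISO appends
$D^\xi$ to $t$. If the bases are empty he appends any member of $\cD$. This
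strategy wins.
\end{proof}

\begin{conclusion}\label{strong}
Assume that $T$ is strongly non-representable and that $T_1\supseteq T$ is a
consistent first order theory. Let $\theta,\lambda$ be regular, with
$|T_1|<\theta\le\lambda=\lambda^{<\theta}$ and $\rho^{|T_1|}<\lambda$ for all
$\rho<\lambda$. Then $T_1$ has models $M_0\equiv_{\theta,\lambda}M_1$ of
cardinality $\lambda$ such that $M_0\rest\tau$ does not embed in
$M_1\rest\tau$.
\end{conclusion}

\begin{proof}
Apply \ref{firstorder} and \ref{pair} with $\mu=\lambda$. The system of $M_1$ is
$\lambda$-bounded. As $\lambda^\kappa=\lambda$, there is a saturated model of
$T$ of cardinality $\lambda$, and it embeds in $M_0\rest\tau$.
\end{proof}

\begin{remark}\label{cardinals}
The cardinal hypotheses hold for $\lambda=\rho^+$ whenever
$\rho=\rho^{<\theta}$. So each regular $\theta>|T_1|$ has arbitrarily large such
$\lambda$, and version (C)$_1$ of \cite[1.2]{Sh897} holds for $T$. They also
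hold for $\theta=\lambda=\rho^+=2^\rho$ when $\rho=\rho^{|T_1|}$. In that case
ISO wins the games of \emph{all} lengths $<\lambda$.
\end{remark}

\section{The structure side}

Throughout this section $\mu>\kappa$ is regular and $\nu=(2^\mu)^+$.

\begin{definition}
For a tree system $\bar N$, let
$\partial N_S=\bigcup\{N_{S'}:S'\subsetneq S\}$. The system is \emph{free} if
all nodes have length $<\mu$, and each $N_S$ has cardinality $\nu$ and is
$\nu$-saturated over $\partial N_S$.
\end{definition}

\begin{claim}\label{unique}
Let $\bar N,\bar N'$ be tree systems over the same tree. Assume that $\bar N'$
is free and that $|N_S|\le\nu$ for all $S$. Then $\bigcup_SN_S$ embeds in
$\bigcup_SN'_S$. If $\bar N$ is free too, the two unions are isomorphic.
\end{claim}

\begin{proof}
Well order the bouquets in a way that extends inclusion. We define an elementary
map $g$ on the $N_S$ by induction, with $g(N_S)\subseteq N'_S$. If both systems
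are free we arrange equality.

At stage $S$, let $E$ and $E'$ be the unions of the earlier models of the two
systems. No earlier bouquet contains $S$, so
\[
N_S\ind_{\partial N_S}E\qquad\text{and}\qquad N'_S\ind_{\partial N'_S}E'.
\]
Extend $g$ to an elementary map on $\acl(E)$, and let $g_0$ be its restriction
to $A=\acl(\partial N_S)$.

If both systems are free, a back-and-forth argument extends $g_0$ to an
isomorphism $h:N_S\to N'_S$. In general, use saturation to extend $g_0$ to an
embedding $h:N_S\to N'_S$ with $h(N_S)\ind_{g_0(A)}\partial N'_S$. In either
case $N_S\ind_AE$ and $h(N_S)\ind_{g_0(A)}g(E)$. Types over $A$ are stationary,
so $g\cup h$ is elementary.
\end{proof}

\begin{claim}\label{lean}
Assume that every model of $T$ embeds in the union of a $\mu$-bounded tree
system.

\noindent 1) There is a candidate $\psi$ such that any two models
$M_0\equiv_{\mu^+}M_1$ of $\psi$ have isomorphic $\tau$-reducts.

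\noindent 2) There is a candidate $\psi'$ such that any two models
$M_0\equiv_{\mu^+}M_1$ of $\psi'$ have bi-embeddable $\tau$-reducts, and every
saturated model of $T$ of cardinality $\lambda=\lambda^\nu$ expands to a model
of $\psi'$.
\end{claim}

\begin{proof}
\step{Step A} The sentence. A model of $\psi$ is the union of a free tree
system, expanded by the following.
\begin{enumerate}
\item[(i)] A predicate whose elements are identified with the nodes of the tree.
\item[(ii)] For $\alpha<\mu$, the function restricting nodes to length $\alpha$.
\item[(iii)] For $\alpha<\mu$, the relation $E_\alpha$ which holds of two nodes
of length $\ge\alpha$ when they have the same restriction to $\alpha$.
\item[(iv)] Functions $F_{n,i}$ for $1\le n<\omega$ and $i<\nu$, such that
$N_S=\{F_{n,i}(\eta_1,\dots,\eta_n):i<\nu\}$ whenever $\eta_1,\dots,\eta_n$
generate $S$.
\end{enumerate}
On arguments for which they are not specified, the functions return their first
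argument.

This can be expressed in $\mathbb L_{\infty,\omega}$. That is clear for the tree
axioms and for the statement that the $N_S$ cover the model. Every other
requirement concerns the substructure generated by finitely many nodes. So it is
a disjunction of quantifier-free types of those nodes.

The $E_\alpha$-classes correspond to the nodes of length $\alpha$. By
\ref{trees}, models $M_0\equiv_{\mu^+}M_1$ of $\psi$ have isomorphic trees. By
\ref{unique}, their $\tau$-reducts are isomorphic.

\step{Step B} The functor. Let $\Phi$ be the functor of \ref{firstorder}(2).
Given a linear order $I$, order the tree ${}^{\mu>}I$ lexicographically. Order
its bouquets by comparing, lexicographically, the increasing lists of their
maximal nodes. Let
\[
A_S=\{S':S'\text{ is a sub-bouquet of }S\}\times\nu,
\qquad N_S=\Phi(A_S),
\]
where $A_S$ has the lexicographic order. Since $A_{S\cap S'}=A_S\cap A_{S'}$,
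this is a tree system. It is free by \ref{firstorder}(2), because
$\partial N_S\subseteq\Phi(A_S\setminus(\{S\}\times\nu))$. Put
$\Psi(I)=\bigcup_SN_S$.

Call two bouquets \emph{similar} if some bijection between them preserves
initial segments and the lexicographic order. Such a bijection is unique, and it
induces an isomorphism between the corresponding models. For one $S$ in each
similarity class choose a surjection $e_S:\nu\to N_S$ with
$e_S(0)\notin\partial N_S$. Transport it to the other members of the class. Then
$e_S(0)\in N_{S'}$ only if $S\subseteq S'$.

Use the $e_S$ to interpret the $F_{n,i}$. Identify a node $\eta$ with $e_S(0)$,
where $S$ is generated by $\eta$. With this expansion, $\Psi$ is a functor into
the models of $\psi$.

\step{Step C} $\Psi$ shows that $\psi$ is a $\nu$-candidate. Clause (a) of
\ref{candidate} holds because a bouquet mentions fewer than $\mu$ elements of
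$I$. For (b), the union of the $\Psi(A)$ over a directed family is the union of
the free system over the tree $\bigcup_A{}^{\mu>}A$. Clause (c) follows from the
independence of the $N_S$ by taking directed unions, since
${}^{\mu>}A\cap{}^{\mu>}B={}^{\mu>}(A\cap B)$.

For (d), let $M\models T$ with $|M|\le\lambda$, where $\lambda\ge2^\nu$. Embed
$M$ in the union of a $\mu$-bounded tree system. By discarding unused nodes we
may assume that the tree has cardinality $\le\lambda$. We may then regard it as
a subtree of ${}^{\mu>}\lambda$. The restriction of the system of
$\Psi(\lambda)$ to this subtree is free, so \ref{unique} embeds $M$ in
$\Psi(\lambda)\rest\tau$. This proves (1).

\step{Step D} Let $\psi'$ say that the $\tau$-structure is a model $M$ of $T$,
that the same universe carries a model $N$ of $\psi$ in a disjoint copy of the
vocabulary, and that two further functions embed $M$ in $N\rest\tau$ and
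$N\rest\tau$ in $M$. Taking $N=\Psi(I)$, $M=N\rest\tau$ and the identity
functions shows that $\psi'$ is a candidate. If $M$ is saturated of cardinality
$\lambda=\lambda^\nu$, then $\Psi(\lambda)$ also has cardinality $\lambda$, and
embeddings exist in both directions. So $M$ expands to a model of $\psi'$.
Finally, in two equivalent models of $\psi'$ the structures $N\rest\tau$ are
isomorphic by (1). Hence the structures $M$ are bi-embeddable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (a), and let $\psi,\chi,\theta$ be as in (b). Some $K\models T$ does not
embed in the union of any $(2^\theta)^+$-bounded tree system. For
$\lambda=\lambda^{<\theta}\ge|K|+\theta$, apply \ref{pair} with $\theta$ in the
role of $\mu$. The system of $M_1$ is $(2^\theta)^+$-bounded, so $M_1\rest\tau$
does not embed $K$. This proves (b).

Clearly (b) implies (c) and (d). If (a) fails, then the hypothesis of \ref{lean}
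holds for every large enough regular $\mu$. Its two parts refute (c) and (d)
respectively.
\end{proof}

\begin{remark}\label{superstable}
Superstable theories are tree representable. Let $N$ be the union of a free
system over the tree of sequences from $\lambda>\nu$ of length $\le1$. A
$1$-type $p$ over $N$ does not fork over some $N_S$. For each node
$\eta\notin S$, the model $N_{S\cup\{\eta\}}$ realizes $p\rest N_S$. These
realizations form a Morley sequence of length $\lambda$, so $N$ is
$\lambda$-saturated. The system is $\nu^+$-bounded, whatever $\lambda$ is.
\end{remark}

\section{Theories which are not flat}

We recall the definitions of \cite[\S2]{PaSh}.

\begin{definition}
1) A partial type $\pi(x)$ \emph{skew $k$-divides} over $C$ if there are a
$C$-indiscernible sequence $\langle b_i:i<\omega\rangle$ and a formula $\varphi$
as follows. The type $\pi$ implies $\varphi(x;b_0,b_2,\dots,b_{2k-2})$, and it
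implies $\neg\varphi(x;b_{i_0},\dots,b_{i_{k-1}})$ for every other sequence
$i_0<\dots<i_{k-1}<2k$.

\noindent 2) It \emph{$k$-forks} over $C$ if it implies a finite disjunction of
formulas which skew $k$-divide over $C$. We write $a\ind^\omega_CA$ if, for some
$k$, $\tp(a/AC)$ does not $k$-fork over $C$.

\noindent 3) $T$ is \emph{flat} if for every finite tuple $a$ and every set $A$
there is a finite $C\subseteq A$ with $a\ind^\omega_CA$.
\end{definition}

By \cite{PaSh}, flat theories are strongly stable. Moreover $\ind$ implies
$\ind^\omega$, and $\ind^\omega$ satisfies monotonicity, base monotonicity and
transitivity. The last means that $a\ind^\omega_{Cd}A$ and $d\ind^\omega_CA$
imply $ad\ind^\omega_CA$.

\begin{claim}\label{flat}
If $T$ is not flat, then it is strongly non-representable.
\end{claim}

\begin{proof}
\step{Step A} We find a finite tuple $a$, and sequences
$\bar b^k=\langle b^k_i:i<2k\rangle$ of finite tuples for $k\ge1$, such that:
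\begin{enumerate}
\item[$(*)_1$] $\bar b^k$ begins an infinite sequence which is indiscernible
over $\bar b^1\dots\bar b^{k-1}$;
\item[$(*)_2$] for each $l<k$, the tuples $b^k_{2l}$ and $b^k_{2l+1}$ have
different types over $\{a\}\cup\{b^k_{2m}:m<k,\ m\ne l\}$.
\end{enumerate}
Start with a pair $(a,A)$ that witnesses non-flatness. Suppose that
$C=\bar b^1\dots\bar b^{k-1}$ is contained in $A$. Since $\tp(a/A)$ $k$-forks
over $C$, there is a finite $A_1$ with $C\subseteq A_1\subseteq A$ such that
$\tp(a/A_1)$ implies a finite disjunction of formulas which skew $k$-divide over
$C$. Let $d$ list the first $2k$ terms of all the witnessing sequences. After an
automorphism over $A_1$ we have $d\ind_{A_1}aA$. The tuple $a$ satisfies one of
the disjuncts, and its sequence gives $\bar b^k$.

The pair $(a,Ad)$ still witnesses non-flatness. Otherwise
$a\ind^\omega_{A_2d}A$ for some finite $A_2$ with $A_1\subseteq A_2\subseteq A$.
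As $d\ind_{A_2}A$, transitivity would give $a\ind^\omega_{A_2}A$. So we can
replace $A$ by $Ad$ and continue.

\step{Step B} Let $\lambda>\kappa$ be regular. Suppose that a
$\lambda$-saturated model $M$ is contained in the union of a $\lambda$-bounded
tree system $\bar N$. We map the $\bar b^k$ elementarily into $M$, one after
another.

At stage $k$, by $(*)_1$ there is an indiscernible set
$\{c_i:i<\lambda\}$ in $M$ any $2k$ members of which can serve as the image of
$\bar b^k$. Choose bouquets $S_i$ with $c_i\in N_{S_i}$. We may assume that each
$S_i$ is generated by nodes $\eta_{i,0},\dots,\eta_{i,r-1}$, with $r$ fixed. Let
$W$ be a uniform ultrafilter on $\lambda$, and let
\[
Z=\bigl\{\eta:\{i:\eta\in S_i\}\in W\bigr\}.
\]
For each $j<r$, the nodes lying below $\eta_{i,j}$ for $W$-almost all $i$ form a
chain. The subtree $Z$ is the union of these $r$ chains. Hence $|Z|<\lambda$ and
$|N_Z|<\lambda$. So $W$-almost all $c_i$ realize the average type over $N_Z$.

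For fixed $j$, the set $S_j\setminus Z$ has finitely many minimal nodes, and
$W$-almost every $S_i$ omits them all. So $S_i\cap S_j\subseteq Z$ for
$W$-almost all $i$. We can therefore choose $2k$ indices, which we rename
$0,\dots,2k-1$, such that:
\begin{enumerate}
\item[$(*)_3$] the $c_i$ for $i<2k$ have the same type over $N_Z$, and
$S_i\cap S_j\subseteq Z$ for $i<j<2k$.
\end{enumerate}
Map $b^k_i$ to $c_i$.

\step{Step C} After all the stages, extend the map to $a$ by saturation. The
image of $a$ lies in some $N_S$. Fix $k$, and use the notation of stage $k$.

Suppose that $S\cap(S_{2l}\cup S_{2l+1})\subseteq Z$ for some $l<k$. Put
$Y=Z\cup S\cup\bigcup_{m<k,\,m\ne l}S_{2m}$. For $i\in\{2l,2l+1\}$ we have
$S_i\cap Y\subseteq Z$, so $c_i\ind_{N_Z}N_Y$. By $(*)_3$ and stationarity,
$c_{2l}$ and $c_{2l+1}$ have the same type over $N_Y$. This contradicts $(*)_2$.

So for each $l<k$, the bouquet $S$ contains a node of
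$(S_{2l}\cup S_{2l+1})\setminus Z$. By $(*)_3$ these $k$ nodes are pairwise
incomparable. As $k$ is arbitrary and $S$ is a bouquet, this is a contradiction.
\end{proof}

\begin{conclusion}\label{zfc}
If $T$ is not flat, in particular if it is not strongly stable, then the
conclusion of \ref{strong} holds for $T$.
\end{conclusion}

For $\theta=\theta^{<\theta}>|T_1|$ and $\lambda=\theta^+$, this gives in ZFC
the models that are forced in \cite[3.1]{Sh897}, and it answers
\cite[3.3(1)]{Sh897}. Taking $T_1=T$ gives a consequence for elementary classes.
If for some $\theta$ all $\equiv_\theta$-equivalent models of a stable theory
are isomorphic, then that theory is tree representable and flat, whatever its
cardinality.

\section{Theories built from graphs}

Let $\bar G=\langle G_n:n<\omega\rangle$ be a sequence of non-empty finite
graphs without isolated vertices. An edge is a set of two vertices, and
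$\chr(G_n)$ is the chromatic number.

\begin{definition}
For an infinite set $X$, let $W(X)$ be the set of sequences
$a=\langle a(n):n<\omega\rangle$ in which $a(n)$ is a function from some edge of
$G_n$ into $X$. It carries the following relations:
\begin{enumerate}
\item[(a)] $P_{n,e}(a)$ if the domain of $a(n)$ is the edge $e$;
\item[(b)] $E_n(a,b)$ if $a\rest n=b\rest n$;
\item[(c)] $R_{n,v}(a,b)$ if $E_n(a,b)$, and $a(n)(v)$ and $b(n)(v)$ are both
defined and are equal.
\end{enumerate}
Let $T_{\bar G}$ be the theory of $W(X)$. The two classes $a/R_{n,v}$, for $v$
in the $n$-th edge of $a$, are the \emph{coordinates of $a$ of level $n$}.
\end{definition}

In any model, each $E_n$-class contains infinitely many $R_{n,v}$-classes for
every vertex $v$. An $E_{n+1}$-class inside it is given by an arbitrary edge
$\{v,w\}$, an arbitrary $R_{n,v}$-class and an arbitrary $R_{n,w}$-class. So a
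finite partial isomorphism between $\aleph_0$-saturated models extends to any
further element: at each level, copy the coordinates already present and choose
the others new. Thus $T_{\bar G}$ does not depend on $X$ and eliminates
quantifiers. There are at most $(|A|+2)^{\aleph_0}$ types over a set $A$, so it
is stable.

\begin{theorem}\label{graphs}
1) $T_{\bar G}$ is flat.

\noindent 2) If $\sup_n\chr(G_n)=\infty$, then $T_{\bar G}$ is strongly
non-representable. So the conclusion of \ref{strong} holds for every first order
$T_1\supseteq T_{\bar G}$.

\noindent 3) If $\sup_n\chr(G_n)<\infty$, then there is a first order
$T_1\supseteq T_{\bar G}$ such that two members of $\PC(T_1,T_{\bar G})$ are
isomorphic whenever ISO wins the game of length $\omega+1$ between them. In
particular $T_{\bar G}$ is tree representable.
\end{theorem}

\begin{proof}
1) Count an element as its own coordinate of level $\omega$. Let
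$\langle b_i:i<\omega\rangle$ be an indiscernible sequence of tuples. Call a
coordinate \emph{private to $i$} if it is a coordinate of an entry of $b_i$ and
of no entry of any other $b_j$. By indiscernibility, a coordinate of an entry of
$b_i$ which is not private belongs to the same entry of every $b_j$.

Given an element $a$, consider the least level at which it has a private
coordinate. Let $J$ consist of the at most two indices owning its private
coordinates of that level; if there is no such level, let $J=\emptyset$.
Elements which share a coordinate share all coordinates of lower levels. So no
coordinate of $a$ is private to an index outside $J$. Hence the quantifier-free
type of $(a,b_i)$ is the same for all $i\notin J$.

The language is binary. So for a tuple $\bar a$ of length $m$ there is $J$ with
$|J|\le2m$ such that $\langle b_i:i\notin J\rangle$ is indiscernible over
$\bar a\cup\{b_j:j\in J\}$. It follows that no consistent formula in $m$
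variables skew $(2m+1)$-divides. Thus $\bar a\ind^\omega_\emptyset A$ for all
$A$.

\medskip\noindent
2) Let $\lambda$ be regular and uncountable. Suppose that a $\lambda$-saturated
model $M$ is contained in the union $N$ of a $\lambda$-bounded tree system. Each
$c\in N^{\rm eq}$ has a least bouquet $S(c)$ with $c\in N_{S(c)}^{\rm eq}$. If
$c$ is definable from $d$, then $S(c)\subseteq S(d)$.

We choose $E_n$-classes $C_n$ of $M$, decreasing with $n$, and finite antichains
$A_n\subseteq S(C_n)$. We require $|A_{n+1}|\ge|A_n|$, with strict inequality
whenever $\chr(G_n)>|A_n|$. Let $C_0=M$, and let $A_0$ consist of the root. If
$\chr(G_n)\le|A_n|$, choose $C_{n+1}$ arbitrarily and keep $A_{n+1}=A_n$.

Now suppose $\chr(G_n)>|A_n|$. For each vertex $v$, let $Z_v$ be the union of
the $S(c)$, where $c$ ranges over the $R_{n,v}$-classes of $M$ inside $C_n$.
There are at least $\lambda$ such classes, so $|Z_v|\ge\lambda$.

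\step{Case 1} For one of these classes $c$, some $t\in S(c)$ is incomparable
with all members of $A_n$. Choose $C_{n+1}\subseteq c$, and let
$A_{n+1}=A_n\cup\{t\}$.

\step{Case 2} There is no such node. Fewer than $\lambda$ nodes lie below
members of $A_n$. So for each $v$ there is $s_v\in A_n$ such that the set $Z'_v$
of nodes of $Z_v$ strictly above $s_v$ has cardinality $\ge\lambda$. Since
$\chr(G_n)>|A_n|$, some edge $\{v,w\}$ has $s_v=s_w$.

Some $t\in Z'_v$ and $t'\in Z'_w$ are incomparable. Otherwise any two members of
$Z'_v$ would lie below a common member of $Z'_w$, because each has fewer than
$\lambda$ predecessors. Then $Z'_v$ would be a chain of size $\ge\lambda$. Take
an $R_{n,v}$-class $c$ and an $R_{n,w}$-class $c'$ inside $C_n$ with $t\in S(c)$
and $t'\in S(c')$. Let $C_{n+1}=c\cap c'$, and obtain $A_{n+1}$ from $A_n$ by
replacing $s_v$ with $t$ and $t'$.

\medskip
As the chromatic numbers are unbounded, so are the $|A_n|$. By saturation there
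is $a\in\bigcap_nC_n$. The bouquet $S(a)$ then contains every $A_n$, a
contradiction.

\medskip\noindent
3) Fix proper colourings of the $G_n$ with the colours $0,\dots,k-1$. For
$a\in W(X)$ and $j<k$, let $\ell_j(a)\in{}^{\omega\ge}X$ list, in order of $n$,
the labels $a(n)(v)$ for which $v$ has colour $j$. Each $n$ contributes at most
one label to this list.

Let $|X|=2^{\aleph_0}$. Let $M^*$ be the model obtained from $W(X)$ by repeating
each element $|X|$ times, and identify $X$ with its universe. Expand $M^*$ by
the following functions.
\begin{enumerate}
\item[(i)] The label functions $a\mapsto a(n)(v)$. Inside each $E_n$-class they
induce bijections from the $R_{n,v}$-classes onto the universe.
\item[(ii)] Functions $z_n$ which, inside each $E_n$-class, induce a bijection
from the $E_{n+1}$-classes onto the universe. Write
$z(b)=\langle z_n(b):n<\omega\rangle$.
\item[(iii)] A function $y(a,x)$, injective in $x$, with $E_n(a,y(a,x))$ for all
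$n$.
\item[(iv)] For $j<k$, a function $u_j$ such that $z(u_j(a))$ extends
$\ell_j(a)$.
\item[(v)] For each sequence $\bar e$ of edges, a function
$w_{\bar e}(b_0,\dots,b_{k-1})$ whose value $a$ has the edges $\bar e$ and is
such that $z(b_j)$ extends $\ell_j(a)$ for all $j$.
\end{enumerate}
Such functions exist because $z$ maps $M^*$ onto ${}^\omega X$. Let $T_1$ be the
theory of the expansion. Each of (i)--(v) is expressed by first order sentences,
each involving finitely many levels. So they hold in every model $M$ of $T_1$.

Let $X$ now be the universe of such an $M$, and let $B=\{z(b):b\in M\}$. Put
$E_\omega=\bigcap_nE_n$. By (ii), the tree of $E_\alpha$-classes for
$\alpha\le\omega$ is isomorphic to ${}^{\omega>}X\cup B$. By (i) and (iii), the
reduct of $M$ is obtained from a subset of $W(X)$ by repeating each element
$|X|$ times. By (iv) and (v), this subset is
\[
\{a\in W(X):\ \ell_j(a)\in B\text{ whenever $\ell_j(a)$ is infinite}\}.
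\]

Let $M'$, with $X'$ and $B'$, be a second model of $T_1$. Suppose that ISO wins
the game of length $\omega+1$ between the two reducts. By \ref{trees} there is a
tree isomorphism $F:{}^{\omega\ge}X\to{}^{\omega\ge}X'$ with $F(B)=B'$. In
particular $|X|=|X'|$. For $a\in W(X)$, let $\hat F(a)\in W(X')$ have the same
edges as $a$ and satisfy
\[
\ell_j(\hat F(a))=F(\ell_j(a))\qquad(j<k).
\]
The label of $\hat F(a)$ at $(n,v)$ is the image of $a(n)(v)$ under a bijection
$X\to X'$ that depends only on $a\rest n$ and $v$. So $\hat F$ is an isomorphism
$W(X)\to W(X')$. It carries the subset displayed above onto the corresponding
subset for $M'$. Hence the reducts are isomorphic. Tree representability follows
from \ref{main} and \ref{firstorder}.
\end{proof}

For example, take each $G_n$ to be a single edge. The resulting theory is tree
representable and not superstable. Taking $G_n$ to be the complete graph on
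$n+2$ vertices gives a flat theory which is not tree representable. So both
implications in $\boxtimes_3$ involving tree representability are strict. One
can also take graphs whose girth and chromatic number tend to infinity, and
compare them with their bipartite double covers. The two sequences of graphs
agree on larger and larger balls, but their theories lie on opposite sides of
the line.

\begin{discussion}\label{open}
The following points are not settled here.
\begin{enumerate}
\item[(1)] Does \ref{main} remain true if only the $\tau$-reducts are required
to be equivalent in (c) and (d)? This concerns only the structure side. For the
theories $T_{\bar G}$ the answer is yes, by \ref{graphs}.
\item[(2)] Can ``does not embed in'' be replaced by ``is not isomorphic to'' in
\ref{main}(d)? Again the answer is yes for the $T_{\bar G}$.
\item[(3)] Does the non-structure side hold for all sentences of
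$\mathbb L_{\infty,\omega}$ with arbitrarily saturated reducts, and not only for
candidates?
\item[(4)] Is every theory which is not tree representable strongly
non-representable? If so, the large moves of \ref{strong} are available on the
whole non-structure side.
\end{enumerate}
\end{discussion}

\end{document}
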